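# A rank proof of the Fraser–Rakhmonov projection theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fraser and Rakhmonov bounded the number of exceptional projections of a set $E\subseteq\mathbb F_q^n$ in terms of the $L^p$ norm of its Fourier transform. We give a half-page proof based on one observation: a small projection forces a matrix of Fourier coefficients to have low rank. The proof needs no orthogonality of characters, no form of Plancherel's theorem and no Gaussian binomial coefficients. It also widens the range of the theorem from $u\le \frac14q^{2k/p}$ to $u\le\frac12q^k$, which is optimal up to the factor $\frac12$.

## 1. The theorem

Let $q$ be a prime power, let $0\le k\le n$, and let $G(k,n)$ be the set of $k$-dimensional linear subspaces of $\mathbb F_q^n$. Fix a nonempty set $E\subseteq\mathbb F_q^n$. Its projection onto $V\in G(k,n)$ and its exceptional set at level $u>0$ are

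$$
\pi_V(E)=\{x+V^\perp: x\in E\},\qquad 
\Theta_u=\{V\in G(k,n):|\pi_V(E)|\le u\}.
$$

Fix a nontrivial additive character $\chi$ of $\mathbb F_q$. As in [5], put

$$
\widehat E(m)=q^{-n}\sum_{x\in E}\chi(-m\cdot x),\qquad
\|\widehat E\|_p=\Big(q^{-n}\sum_{m\ne0}|\widehat E(m)|^p\Big)^{1/p}.
$$

Following Fraser [4], call $E$ a *$(p,s)$-Salem set* with constant $C=C(p,s)$ if $\|\widehat E\|_p\le Cq^{-n}|E|^{1-s}$.

### Previous work

The main theorem of Fraser and Rakhmonov [5, Theorem 3.4] states the following. If $2\le p<\infty$, $0\le s\le1$ and $E$ is $(p,s)$-Salem, then

$$
|\Theta_u|\lesssim_{p,s}u^{p/2}q^{k(n-k)}|E|^{-ps}
\qquad\text{for }\ 0<u\le\tfrac14q^{2k/p}. \tag{FR}
$$

Their proof gives the constant $(4C)^p$. The case $(p,s)=(2,\frac12)$ applies to every set. It was proved earlier by Chen [3] for prime fields and by Bright and Gan [2] for all finite fields. See [6] for a survey.

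The only earlier proof of (FR) for $p>2$ that I know is the one in [5]. It follows Chen's method of bounding the second moment of the fibre sizes by a Plancherel theorem for subspaces. Ham, Hoang, Hung, Koh and Pham [7, Section 4] give a concise form of this $L^2$ step, quoting the Plancherel theorem for subspaces from [5].

### What is new

The contribution of this note is a simpler proof, which replaces that method by a dimension count. It gives the following statement.

**Theorem.** *Let $E\subseteq\mathbb F_q^n$ be nonempty, let $2\le p<\infty$, and let $0<u\le\frac12q^k$. Then*

$$
|\Theta_u|\le 4\,(4u)^{p/2}\,q^{k(n-k)}\left(\frac{q^n\|\widehat E\|_p}{|E|}\right)^{p}. \tag{1}
$$

*In particular, if $E$ is $(p,s)$-Salem with constant $C$, then*

$$
|\Theta_u|\le 4(2C)^p\,u^{p/2}q^{k(n-k)}|E|^{-ps}.
$$

For $p\ge2$ we have $\frac14q^{2k/p}\le\frac12q^k$ and $4(2C)^p\le(4C)^p$. So the theorem contains (FR) in full, with a wider range and a constant that is no larger.

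The underlying principle is classical: $2r$ unit vectors in an $r$-dimensional space cannot be too close to pairwise orthogonal. I take it from Welch's bound [8] and from Alon [1], who uses it, among other things, to bound the size of nearly independent sample spaces. The case we need is proved below.

## 2. Proof

If $u<1$ then $\Theta_u$ is empty, so assume $r=\lfloor u\rfloor\ge1$. Since $2r\le q^k$, we can fix distinct vectors $t_1,\dots,t_{2r}\in\mathbb F_q^k$. Define

$$
f(m)=\frac1{|E|}\sum_{x\in E}\chi(-m\cdot x)\quad(m\neq0),\qquad f(0)=0.
$$

To each $n\times k$ matrix $A$ over $\mathbb F_q$, attach the $2r\times2r$ Hermitian matrix

$$
B_A=\big(f(At_i-At_j)\big)_{i,j}.
$$

Let $S(A)$ be the mean of $|b|^p$ over the $4r^2$ entries $b$ of $B_A$.

**A small projection makes $S(A)$ large.** Suppose that the columns of $A$ form a basis of some $V\in\Theta_u$. Then the vectors $At_i$ are distinct, and comparing entries gives

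$$
I+B_A=\frac1{|E|}\sum_{x\in E}v_xv_x^*,
\qquad\text{where }\ v_x=\big(\chi(-(At_i)\cdot x)\big)_{i=1}^{2r}\in\mathbb C^{2r}.
$$

Each $At_i$ lies in $V$, so $v_x$ depends only on the coset $x+V^\perp$. Hence at most $r$ different vectors $v_x$ occur in the sum. Their orthogonal complement in $\mathbb C^{2r}$ has dimension at least $r$, and $I+B_A$ vanishes on it. Thus $-1$ is an eigenvalue of $B_A$ with multiplicity at least $r$. Since $B_A$ is Hermitian,

$$
\sum_{i,j}|(B_A)_{ij}|^2=\operatorname{tr}(B_A^2)\ge r. \tag{2}
$$

The entries of $B_A$ therefore have mean square at least $1/(4r)\ge 1/(4u)$. As $p\ge2$, the power mean inequality gives

$$
S(A)\ge(4u)^{-p/2}. \tag{3}
$$

**Summing over $A$.** For $i\ne j$, the linear map $A\mapsto A(t_i-t_j)$ is onto $\mathbb F_q^n$, so it takes each value $q^{nk-n}$ times. The diagonal entries of $B_A$ are zero. Therefore

$$
\sum_A S(A)\le q^{nk-n}\sum_{m\ne0}|f(m)|^p
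=q^{nk}\left(\frac{q^n\|\widehat E\|_p}{|E|}\right)^{p}. \tag{4}
$$

On the other hand, each $V\in\Theta_u$ has

$$
\prod_{i=0}^{k-1}(q^k-q^i)=q^{k^2}\prod_{i=1}^k(1-q^{-i})
\ge q^{k^2}\cdot\tfrac12\big(1-\tfrac14-\tfrac18-\cdots\big)=\tfrac14q^{k^2}
$$

ordered bases, and each of them is a matrix $A$ satisfying (3). So

$$
\sum_AS(A)\ge\tfrac14q^{k^2}\,|\Theta_u|\,(4u)^{-p/2}.
$$

Together with (4), this proves (1). For a $(p,s)$-Salem set, $q^n\|\widehat E\|_p/|E|\le C|E|^{-s}$, which gives the second statement. $\qquad\blacksquare$

## 3. Remarks

**What has been removed.** The table lists the ingredients of the proof in [5] and what becomes of each.

| In [5] | Here |
|---|---|
| Character sums over subspaces (Lemma 4.1) | Not needed |
| Plancherel's theorem for subspaces (Theorem 4.2, Corollary 4.3) | Replaced by the eigenvalue count (2) |
| Fibre sizes and two applications of Cauchy–Schwarz (Section 6) | Not needed |
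| Splitting off and absorbing the zero frequency (Section 6) | Not needed |
| Counting subspaces through a vector by Gaussian binomials (Lemma 2.3) | Replaced by the equidistribution of $At$ |

The two proofs share the passage from second to $p$-th moments, a double count, and the elementary estimate for the number of ordered bases.

The Fourier lemmas of [5] are not reproved here in another form. No character sum is evaluated, and the only properties of $\chi$ used are $|\chi|=1$ and $\chi(a+b)=\chi(a)\chi(b)$. Plancherel's identity involves all $q^k$ frequencies in $V$, whereas (2) holds for the differences of any $2r$ of them.

**The zero frequency.** In [5] the zero frequency produces an error term, and absorbing it forces the condition $u\le\frac14q^{2k/p}$. The authors point out that this condition has no Euclidean counterpart. Here the zero frequency is the identity matrix in $I+B_A$, and it is the source of the lower bound. The only constraint is that $V$ must contain $2r$ vectors.

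The wider range is not exclusive to the rank method. It can also be reached along the Plancherel route, by removing the zero frequency as in [7, Section 4] before applying Hölder's inequality.

**The range of $u$.** Inequality (1) fails at $u=q^k$. Indeed, for $E=\mathbb F_q^n$ its right side is zero, while $\Theta_u=G(k,n)$. So the range is optimal up to the factor $\frac12$.

At the endpoint $u=\frac12q^k$, the theorem says that a $(p,s)$-Salem set satisfies $|\pi_V(E)|>\frac12q^k$ for all but at most

$$
4\left(\frac{2C^2q^k}{|E|^{2s}}\right)^{p/2}q^{k(n-k)}
$$

subspaces $V$. For fixed $p>2$, projections of size comparable to $q^k$ lie outside the range of (FR).
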